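\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\bar{\mathbb{V}}_n}
\newcommand{\tr}{\mathrm{trace}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof and a correction of the weighted $\chi^2$ approximation\\ for Oja's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lunde, Sarkar and Ward (2021) stated a weighted $\chi^2$ approximation for the $\sin^2$ error of Oja's algorithm in growing dimension. We give a short proof based on second moments of martingale sums and one Lindeberg replacement. It uses no Hoeffding decomposition and no matrix concentration. We also show that the statement needs a correction: there is an example that meets all of its hypotheses and for which the Kolmogorov distance tends to one. Under exactly those hypotheses, we prove that the approximation holds once an explicit scalar sum is added to the error, and that this sum can be omitted if and only if it is negligible. We therefore obtain the original conclusion in every case in which it is true. This includes fixed dimension, any data whose leading principal component has fourth moment $O(n^{1/5})$, and the setting of the bootstrap theorem of the same paper.
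\end{abstract}

\section{Introduction}

Principal component analysis summarizes data by the leading eigenvectors of a covariance matrix. When the dimension $d$ is large, this matrix may be too big to store, and one would rather process the observations one at a time. Oja's algorithm \cite{oja} does so with $O(d)$ memory. From a random unit vector $u_0$ and a step size $h$, it computes
\begin{equation}\label{eq:oja}
u_k=\frac{(I+hX_kX_k^T)u_{k-1}}{\|(I+hX_kX_k^T)u_{k-1}\|},\qquad k=1,\dots,n.
\end{equation}
The output $\hat v_1=u_n$ estimates the leading eigenvector $v_1$ of $\Sigma=\E X_1X_1^T$. A confidence statement about $\hat v_1$ requires the distribution of $\sin^2(\hat v_1,v_1)=1-(v_1^T\hat v_1)^2$. The main theorem of Lunde, Sarkar and Ward \cite[Theorem 1]{lsw} asserts that, after rescaling, this distribution is close to that of a weighted sum of $\chi^2$ variables.

\medskip
\noindent{\bf Contribution:}
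\begin{enumerate}
\item We give an elementary, self-contained proof of this approximation. One second-moment inequality, Eq~\ref{eq:key}, is enough to linearize the iteration. A Taylor expansion of a characteristic function then gives the Gaussian approximation.
\item The theorem cannot be proved verbatim, because it is false for some heavy-tailed data (Proposition~\ref{prop:counter}). We keep its hypotheses, identify the missing term, and give a necessary and sufficient condition for its conclusion (Theorem~\ref{thm:main}). Mild moment bounds imply this condition (Corollary~\ref{cor:suff}).
\end{enumerate}

\noindent{\bf Prior analysis of Oja's algorithm.}
Jain et al.\ \cite{jain} derived sharp bounds on the $\sin^2$ error from moment recursions for the product of the matrices $I+hX_kX_k^T$; see also \cite{ks,prs}. The first step of our proof is a recursion of that kind. The closest work is \cite{lsw}, from which we take the setting, the leading linear term and its covariance. The proof there expands the product by the Hoeffding decomposition, bounds the remainders with results from \cite{hntw,jain}, and adapts a central limit theorem from \cite{xzw}. The same decomposition is used for entrywise inference in \cite{kps}.

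The only other proof of such an approximation that we know is due to Xu and Li \cite{xl}. It covers subspaces of any rank but assumes sub-Gaussian data, and it linearizes the normalized iteration in an analysis built on the matrix Freedman inequality. We work instead with the unnormalized iteration, which is already linear. Splitting such a recursion into a leading sum and a smaller remainder follows the perturbation method of Aguech, Moulines and Priouret \cite{amp}.

\medskip
\noindent{\bf Gaussian approximation of squared norms.}
The replacement method is Lindeberg's \cite{lindeberg}. Xu, Zhang and Wu \cite{xzw} applied it to squared norms with the Frobenius normalization used here, and quantitative bounds for Euclidean balls appear in \cite{fk,nssu}. Our Lemma~\ref{lem:clt} is a qualitative result of this known type. We prove it in full. Working with characteristic functions avoids deleting diagonal terms, smoothing indicators and invoking an anti-concentration inequality.

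\medskip
Section~\ref{sec:prelim} sets up the recursion and Section~\ref{sec:main} states the results. Complete proofs are in the Supplement.

\section{Preliminaries}\label{sec:prelim}

For each $n$, let $X_1,\dots,X_n$ be IID centered vectors in $\mathbb{R}^d$ with covariance $\Sigma$, whose eigenvalues are $\lambda_1>\lambda_2\ge\dots\ge\lambda_d$. Both $d$ and the distribution may depend on $n$. The vector $u_0$ is uniform on the unit sphere and independent of the data. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The relation $a\lesssim b$ means that $a\le Cb$ for all large $n$, with $C$ independent of $n$. Put
\begin{gather*}
h=\eta_n/n,\qquad \gamma=\lambda_1-\lambda_2,\qquad \rho=1+h\lambda_1,\qquad A=(I+h\Sigma)/\rho,\qquad \Pi=I-v_1v_1^T,\\
Y_k=X_kX_k^T-\Sigma,\qquad M_d=\E\|Y_1\|^2 .
\end{gather*}
The matrix $A$ fixes $v_1$ and commutes with $\Pi$. On the range of $\Pi$ it has norm $q=1-h\gamma/\rho$.

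Rescaling an iterate does not change its angle with $v_1$. We may therefore replace Eq~\ref{eq:oja} by
\begin{equation}\label{eq:rec}
y_0=\frac{u_0}{v_1^Tu_0},\qquad y_k=Ay_{k-1}+\frac h\rho\,Y_ky_{k-1},\qquad \sin^2(\hat v_1,v_1)=\frac{\|\Pi y_n\|^2}{\|y_n\|^2}.
\end{equation}

\subsection{A second-moment inequality}

For a random vector $x$, let $\sigma^2(x)=\|\E xx^T\|=\sup_{\|u\|=1}\E(u^Tx)^2$. Then $\sigma$ obeys the triangle inequality and $\sigma^2(x)\le\E\|x\|^2$. Because $X_1X_1^T$ has rank at most one, $\|X_1\|^2\le\|Y_1\|+\lambda_1$, and so
\begin{equation}\label{eq:fourth}
\E\|Y_1\|_F^2+\|\Sigma\|_F^2=\E\|X_1\|^4\le 2M_d+2\lambda_1^2 .
\end{equation}
Under the assumptions below the right side is $O(M_d)$. Hence, whenever $x$ is independent of $X_k$,
\begin{equation}\label{eq:key}
\E\|Y_kx\|^2=\tr\big(\E[Y_k^2]\,\E[xx^T]\big)\le \E\|Y_k\|_F^2\;\sigma^2(x)\lesssim M_d\,\sigma^2(x).
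\end{equation}
The right side involves only the largest eigenvalue of $\E xx^T$, not its trace. This is what keeps the dimension out of our remainder bounds. We combine Eq~\ref{eq:key} with the fact that martingale differences are uncorrelated, so that their second-moment matrices add. The filtration is always $\mathcal F_k$, generated by $u_0,X_1,\dots,X_k$.

\section{Main results}\label{sec:main}

\subsection{Central limit theorem for the error}

Define
\[
\xi_j=\Pi Y_jv_1=(v_1^TX_j)\Pi X_j,\qquad \M=\E\xi_1\xi_1^T,\qquad U_j=\sqrt h\,A^{n-j}\xi_j,\qquad S_n=\sum_{j=1}^nU_j .
\]
The covariance matrix of $S_n$ is
\[
\V=h\sum_{j=0}^{n-1}A^j\M A^j .
\]
This is the matrix $\V$ of \cite{lsw}, and our $\M$ is theirs extended by zero on $v_1$. Let $f=\|\V\|_F$, $\mu_k=\sum_{j\le k}\E\|U_j\|^2$ and $\mu=\mu_n=\tr(\V)$. The rescaled error and the correction term are
\[
T_n=\frac n{\eta_n}\sin^2(\hat v_1,v_1),\qquad L_n=\frac{2h}{\rho}\sum_{k=1}^n\mu_k\big((v_1^TX_k)^2-\lambda_1\big).
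\]
We assume:
\begin{enumerate}[label=(A\arabic*)]
\item $\lambda_1=O(1)$, $\eta_n\to\infty$ and $nd\,e^{-\eta_n\gamma}\to0$;
\item $\eta_n^3(M_d^2\vee1)/n\to0$;
\item $\|\M\|_F\ge c$ for a constant $c>0$;
\item $\E\|\xi_1\|^6=o(n\|\M\|_F^3)$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume (A1)--(A4) and let $Z_n\sim N(0,\V)$. Then
\begin{equation}\label{eq:expansion}
T_n=\|S_n\|^2-L_n+o_P(f)
\end{equation}
and
\begin{equation}\label{eq:corrected}
\sup_{t\in\mathbb R}\big|P(T_n+L_n\le t)-P(Z_n^TZ_n\le t)\big|\to0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:lsw}
\sup_{t\in\mathbb R}\big|P(T_n\le t)-P(Z_n^TZ_n\le t)\big|\to0
\end{equation}
holds if and only if $L_n=o_P(f)$.
\end{theorem}

\begin{remark}[The hypotheses]
Eq~\ref{eq:lsw} is the conclusion of \cite[Theorem 1]{lsw}, and (A1)--(A4) are equivalent to its hypotheses. That theorem lists two more conditions, both redundant. It has $(\eta_n\vee\log d)\eta_n^2$ in place of $\eta_n^3$ in (A2), but (A1) gives $\log d\lesssim\eta_n$. It also imposes (A4) on a vector $G\sim N(0,\M)$, but $\E\|G\|^6\le15(\tr\,\M)^3\le15\,\E\|\xi_1\|^6$.
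\end{remark}

The condition on $L_n$ is easy to check and rarely fails.

\begin{corollary}\label{cor:suff}
Under (A1)--(A4), Eq~\ref{eq:lsw} holds if
\begin{equation}\label{eq:kappa}
\frac{\eta_n^2}{n}\,\Var\big((v_1^TX_1)^2\big)\,\frac{\mu^2}{f^2}\to0 .
\end{equation}
Each of the following implies Eq~\ref{eq:kappa}:
\begin{enumerate}[label=(\roman*)]
\item $\mu=O(f)$, which holds when $d$ is bounded;
\item $\E(v_1^TX_1)^4=O(n^{1/5})$;
\item $\E\|Y_1\|^4=o(n)$, and $P(\max_{k\le n}\|X_k\|^2>\alpha_n)\to0$ for some $\alpha_n$ with $\eta_n^2\alpha_n^3=o(n)$.
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with earlier settings]
Case (ii) contains sub-Gaussian data. Case (iii) follows from the hypotheses of the bootstrap theorem \cite[Theorem 2]{lsw}, so the use of Eq~\ref{eq:lsw} in that theorem is justified.
\end{remark}

\begin{proof}[Proof sketch for Theorem~\ref{thm:main}]
Write $v_1^Ty_k=1+\delta_k$ and $\beta=\eta_n^2M_d/n$. Assumption (A2) gives $\beta\mu\to0$, so relative errors of order $\beta$ do not matter.
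\begin{enumerate}[leftmargin=*]
\item Eq~\ref{eq:key} shows that $\delta_k$ is a martingale of size $\sqrt\beta$.
\item Eq~\ref{eq:key} also shows that $\Pi y_n$ is, up to scale and a negligible remainder, the sum $\sum_j(1+\delta_{j-1})U_j$.
\item The weights $1+\delta_{j-1}$ affect the squared norm of this sum only through its diagonal terms.
\item After division by $\|y_n\|^2$, their total effect is $-L_n$.
\item Lindeberg replacement compares $\|S_n\|^2$ with $Z_n^TZ_n$.
\end{enumerate}
The details are in Supplement Section~\ref{sec:A}. The ``only if'' part is not needed for the approximation itself and is proved separately in Section~\ref{sec:B}.
\end{proof}

\subsection{The correction cannot be omitted}

\begin{proposition}\label{prop:counter}
There is a triangular array that satisfies (A1)--(A4) with $\eta_n=4\log n$ and for which the supremum in Eq~\ref{eq:lsw} tends to $1$.
\end{proposition}

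The example is in Section~\ref{sec:C}. It uses a two-point argument in the style of Le Cam: an event too rare to be observed changes $\lambda_1$ slightly, and this moves the mean of $Z_n^TZ_n$ by many standard deviations.

The gap in \cite{lsw} lies in the last step of the proof. Anti-concentration of $Z_n^TZ_n/f$ is applied there to an interval with endpoints $t/(1+\epsilon_n)-\epsilon_n$ and $t$. Its length is about $\epsilon_n(1+t)$, and the relevant values of $t$ lie near $\mu/f$, which need not be bounded.

\section{Discussion}

Second moments suffice to reduce the error of Oja's algorithm to sums of independent terms. Besides the squared norm found in \cite{lsw}, the error contains a scalar term driven by the leading principal component. We have not seen this term in earlier work. It can matter only when that component is heavy-tailed and the effective rank of $\V$ diverges. We have not given rates of convergence, reproved bootstrap consistency, or treated subspaces of higher rank.

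\begin{thebibliography}{99}
\bibitem{amp} R.~Aguech, E.~Moulines, and P.~Priouret. On a perturbation approach for the analysis of stochastic tracking algorithms. \emph{SIAM J. Control Optim.}, 39(3):872--899, 2000.
\bibitem{fk} X.~Fang and Y.~Koike. Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. arXiv:2009.00339, 2020.
\bibitem{hntw} D.~Huang, J.~Niles-Weed, J.~A. Tropp, and R.~Ward. Matrix concentration for products. \emph{Found. Comput. Math.}, 22, 2022.
\bibitem{jain} P.~Jain, C.~Jin, S.~M. Kakade, P.~Netrapalli, and A.~Sidford. Streaming PCA: Matching matrix Bernstein and near-optimal finite sample guarantees for Oja's algorithm. In \emph{COLT}, 2016. arXiv:1602.06929.
\bibitem{kps} S.~Kumar, S.~Pandey, and P.~Sarkar. Beyond sin-squared error: Linear-time entrywise uncertainty quantification for streaming PCA. arXiv:2506.12655, 2025.
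\bibitem{ks} S.~Kumar and P.~Sarkar. Oja's algorithm for streaming sparse PCA. arXiv:2402.07240, 2024.
\bibitem{lindeberg} J.~W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.}, 15:211--225, 1922.
\bibitem{lsw} R.~Lunde, P.~Sarkar, and R.~Ward. Bootstrapping the error of Oja's algorithm. In \emph{NeurIPS}, 2021. arXiv:2106.14857.
\bibitem{nssu} A.~Naumov, S.~Samsonov, V.~Spokoiny, and V.~Ulyanov. Effective-dimension bounds in the central limit theorem for Euclidean balls. arXiv:2610.12722, 2026.
\bibitem{oja} E.~Oja. Simplified neuron model as a principal component analyzer. \emph{J. Math. Biol.}, 15:267--273, 1982.
\bibitem{prs} T.~Pham, A.~Rinaldo, and P.~Sarkar. Streaming PCA: averaging from a geometric perspective. arXiv:2609.23332, 2026.
\bibitem{xl} H.~Xu and H.~Li. Inference and uncertainty quantification for streaming $r$-PCA. arXiv:2608.18374, 2026.
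\bibitem{xzw} M.~Xu, D.~Zhang, and W.~B. Wu. Pearson's chi-squared statistics: approximation theory and beyond. \emph{Biometrika}, 106:716--723, 2019.
\end{thebibliography}

\appendix
\section*{Supplementary Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

Section~\ref{sec:A} proves the approximation in Theorem~\ref{thm:main}, and Section~\ref{sec:B} proves that the condition on $L_n$ is necessary. Section~\ref{sec:C} proves Corollary~\ref{cor:suff} and Proposition~\ref{prop:counter}. Throughout, $n$ is large and $\beta=nh^2M_d$.

\section{Central limit theorem for the error}\label{sec:A}

\subsection{Proof of the approximation in Theorem~\ref{thm:main}}

Lemma~\ref{lem:sizes} below turns the assumptions into the following bounds:
\begin{equation}\label{eq:sizes}
1\lesssim f\le\mu,\qquad h\mu\le\beta,\qquad \beta\mu\to0,\qquad dq^{2n}\lesssim h\beta,\qquad \sum_j\E\|U_j\|^4=o(f^2).
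\end{equation}
In particular $h\lesssim\beta\to0$ and $\beta\mu=o(f)$.

Write $u_0=g/\|g\|$ with $g\sim N(0,I)$. In Steps 1--4 we condition on $v_1^Tg=s\neq0$ and let constants depend on $s$. The law of $v_1^Tg$ does not depend on $n$, so dominated convergence removes the conditioning from Eq~\ref{eq:expansion}. We now have $y_0=v_1+w$ with $w\sim N(0,s^{-2}\Pi)$.

\medskip
\noindent\emph{Step 1: the iterates.}
The two terms in the recursion of Eq~\ref{eq:rec} are uncorrelated, and $\|A\|=1$. So Eq~\ref{eq:key} gives $\sigma^2(y_k)\le(1+Ch^2M_d)\sigma^2(y_{k-1})$, and hence $\sigma^2(y_k)\le e^{C\beta}\sigma^2(y_0)\lesssim1$ for all $k\le n$. Unrolling the recursion,
\[
y_k-v_1=A^kw+\frac h\rho\sum_{j\le k}A^{k-j}Y_jy_{j-1}.
\]
By Eq~\ref{eq:key} again, the last term has mean square $O(nh^2M_d)=O(\beta)$. Since $v_1^TA^kw=0$, the sequence $\delta_k=v_1^Ty_k-1$ is a martingale with $\delta_0=0$, and
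\begin{equation}\label{eq:step1}
\E\delta_k^2\lesssim\beta,\qquad \sigma^2(y_k-v_1)\lesssim q^{2k}+\beta .
\end{equation}

\noindent\emph{Step 2: linearization.}
Split $\Pi y_k=p_k+r_k$, where
\[
p_k=\frac h\rho\sum_{j\le k}(1+\delta_{j-1})A^{k-j}\xi_j .
\]
Because $\Pi Y_ky_{k-1}=(1+\delta_{k-1})\xi_k+\Pi Y_k\Pi y_{k-1}$, the remainder satisfies
\[
r_0=w,\qquad r_k=Ar_{k-1}+\frac h\rho\,\Pi Y_k(p_{k-1}+r_{k-1}).
\]
The terms of $p_k$ are martingale differences and $\E(1+\delta_{j-1})^2\lesssim1$. Thus $\E p_kp_k^T\preceq Ch\V$, and $\sigma^2(p_k)\lesssim hf$. As $r_{k-1}$ lies in the range of $\Pi$, Eq~\ref{eq:key} yields
\[
\E\|r_k\|^2\le(q^2+Ch^2M_d)\,\E\|r_{k-1}\|^2+Ch^3M_df .
\]
We have $q\to1$, so $(q^2+Ch^2M_d)^j\le q^{2j}e^{2C\beta}$ for $j\le n$. Iterating,
\[
\E\|r_n\|^2\lesssim dq^{2n}+nh^3M_df\lesssim h\beta f .
\]

Next, $p_n=(\sqrt h/\rho)(S_n+\tilde S_n)$, where $\tilde S_n=\sum_j\delta_{j-1}U_j$. Here $\E\|S_n\|^2=\mu$ and $\E\|\tilde S_n\|^2\lesssim\beta\mu\to0$. By Cauchy--Schwarz,
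\[
\frac{\rho^2}{h}\|\Pi y_n\|^2=\|S_n+\tilde S_n\|^2+O_P\big(\sqrt{\beta\mu f}+\beta f\big)=\|S_n+\tilde S_n\|^2+o_P(f).
\]
This quantity is $O_P(\mu)$, so
\[
\rho^2\|y_n\|^2=\rho^2(1+\delta_n)^2+O_P(h\mu)=1+2\delta_n+O_P(\beta).
\]
Dividing the first display by the second and using $\beta\mu=o(f)$, we get
\begin{equation}\label{eq:step2}
T_n=(1-2\delta_n)\|S_n+\tilde S_n\|^2+o_P(f).
\end{equation}

\noindent\emph{Step 3: removing the weights.}
Let $D_n=\sum_j\delta_{j-1}\E\|U_j\|^2$, which is $O_P(\sqrt\beta\,\mu)$ by Eq~\ref{eq:step1}. By Doob's maximal inequality, $\max_k|\delta_k|\le\beta^{1/4}$ with probability tending to one. Apply Lemma~\ref{lem:weights} first with $c_j=1$, and then with $c_j=\delta_{j-1}\mathbf 1\{|\delta_{j-1}|\le\beta^{1/4}\}$. This gives
\[
\|S_n\|^2=\mu+O_P(f),\qquad S_n^T\tilde S_n=D_n+o_P(f).
\]
Hence $\|S_n+\tilde S_n\|^2=\|S_n\|^2+2D_n+o_P(f)$. The product of this with $\delta_n$ equals $\delta_n\mu+O_P(\sqrt\beta f+\beta\mu)=\delta_n\mu+o_P(f)$. Eq~\ref{eq:step2} and summation by parts now give
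\begin{equation}\label{eq:step3}
T_n=\|S_n\|^2-2(\delta_n\mu-D_n)+o_P(f)=\|S_n\|^2-2\sum_k\mu_k(\delta_k-\delta_{k-1})+o_P(f).
\end{equation}

\noindent\emph{Step 4: the correction term.}
Since $\delta_k-\delta_{k-1}=(h/\rho)v_1^TY_ky_{k-1}$,
\[
2\sum_k\mu_k(\delta_k-\delta_{k-1})=L_n+\frac{2h}\rho\sum_k\mu_k\,v_1^TY_k(y_{k-1}-v_1).
\]
The definition of $U_j$ gives $\mu_k=h\sum_{j<k}\E\|A^{n-k}A^j\xi_1\|^2\le q^{2(n-k)}\mu$. By Eqs~\ref{eq:key} and~\ref{eq:step1}, the last martingale sum has mean square at most a constant times
\[
h^2M_d\,\mu^2\sum_kq^{4(n-k)}\big(q^{2(k-1)}+\beta\big)\le\beta\mu^2\big(q^{2(n-1)}+\beta\big)\lesssim(\beta\mu)^2\to0 .
\]
With Eq~\ref{eq:step3}, this proves Eq~\ref{eq:expansion}.

\medskip
\noindent\emph{Step 5: Gaussian approximation.}
Lemma~\ref{lem:clt} applies to $T_n+L_n$ and gives Eq~\ref{eq:corrected}. If $L_n=o_P(f)$, it also applies to $T_n$ and gives Eq~\ref{eq:lsw}. \qed

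\subsection{Gaussian approximation of a squared norm}

\begin{lemma}\label{lem:clt}
For each $n$, let $U_1,\dots,U_n$ be independent centered random vectors whose sum $S$ has covariance $V$. Put $f=\|V\|_F>0$ and let $Z\sim N(0,V)$. If $\sum_j\E\|U_j\|^4=o(f^2)$ and $T=\|S\|^2+o_P(f)$, then
\[
\sup_t\big|P(T\le t)-P(\|Z\|^2\le t)\big|\to0 .
\]
\end{lemma}

\begin{proof}
Rescale so that $f=1$, and put $\epsilon=3\sum_j\E\|U_j\|^4\to0$. Take independent Gaussian vectors $G_j\sim N(0,\Var(U_j))$, independent of the $U_j$. Then $\E\|G_j\|^4\le3(\E\|U_j\|^2)^2\le3\E\|U_j\|^4$. Let $W_j=\sum_{k<j}G_k+\sum_{k>j}U_k$. For fixed real $\theta$,
\[
\E e^{\ii\theta\|S\|^2}-\E e^{\ii\theta\|Z\|^2}=\sum_j\E\Big[e^{\ii\theta\|W_j+U_j\|^2}-e^{\ii\theta\|W_j+G_j\|^2}\Big].
\]
Let $H_j$ stand for either $U_j$ or $G_j$. Then $\theta\|W_j+H_j\|^2=\theta\|W_j\|^2+a+b$, with $a=2\theta W_j^TH_j$ and $b=\theta\|H_j\|^2$. Expanding $e^{\ii b}$ and then $e^{\ii a}$ gives
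\[
\big|e^{\ii(a+b)}-(1+\ii a-a^2/2+\ii b)\big|\le|a|^3/6+|ab|+b^2/2 .
\]
Given $W_j$, the polynomial on the left has the same expectation for both choices of $H_j$. So only the right side has to be summed over $j$.

We have $\Var(W_j)\preceq V$ and $\|V\|\le1$. For fixed $x$, the formula for the fourth moment of a sum of independent centered variables gives $\E(W_j^Tx)^4\le3(x^TVx)^2+\epsilon\|x\|^4\le(3+\epsilon)\|x\|^4$. Therefore
\[
\sum_j\E\|H_j\|^4\le\epsilon,\qquad \sum_j\E(W_j^TH_j)^2\le\tr(V^2)=1,\qquad \sum_j\E(W_j^TH_j)^4\le(3+\epsilon)\epsilon .
\]
By Cauchy--Schwarz, the two characteristic functions differ by $O(\sqrt\epsilon)$ at $\theta$.

Let $\nu_k$ be the eigenvalues of $V$, so that $\sum_k\nu_k^2=1$. The variable $\|Z\|^2-\tr(V)$ has mean $0$ and variance $2$, and its characteristic function has modulus
\[
\prod_k(1+4\theta^2\nu_k^2)^{-1/4}\le(1+4\theta^2)^{-1/4}.
\]
Thus every subsequence has a further subsequence along which this variable converges in law. The limit has no atoms, because its characteristic function vanishes at infinity. By the theorems of L\'evy and Slutsky, $T-\tr(V)$ has the same limit. Convergence of distribution functions to a continuous limit is uniform, and the lemma follows.
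\end{proof}

\subsection{Supporting lemmas}

\begin{lemma}[Sizes of the parameters]\label{lem:sizes}
Under (A1)--(A4), the bounds in Eq~\ref{eq:sizes} hold, and
\begin{equation}\label{eq:rank}
f\ge\frac{\|\M\|_F}{4\lambda_1},\qquad \lambda_1\mu\le2\,\tr(\M)+\|\Sigma\|_F\,f .
\end{equation}
\end{lemma}

\begin{proof}
First, $c\le\|\M\|_F\le\tr(\M)=\E\|\xi_1\|^2\le M_d$. With $\lambda_1=O(1)$, this shows that the right side of Eq~\ref{eq:fourth} is $O(M_d)$.

Work in an eigenbasis of $\Sigma$. There $A$ is diagonal with entries $\omega_k=1-h(\lambda_1-\lambda_k)/\rho\in[1/\rho,1]$, and $(\V)_{kl}=h\M_{kl}\sum_{j<n}(\omega_k\omega_l)^j$. Since $\eta_n\lambda_1\ge\eta_n\gamma\to\infty$,
\[
h\sum_{j<n}(\omega_k\omega_l)^j\ge h\sum_{j<n}e^{-2jh\lambda_1}\ge\int_0^{\eta_n}e^{-2\lambda_1t}\,dt\ge\frac1{4\lambda_1}.
\]
This is the first bound in Eq~\ref{eq:rank}, and it gives $f\gtrsim1$. Summing the geometric series on the diagonal gives $(\lambda_1-\lambda_k)(\V)_{kk}\le\rho\,\M_{kk}\le2\M_{kk}$. Adding over $k$ and using $\tr(\Sigma\V)\le\|\Sigma\|_Ff$ gives the second bound.

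Next, $f\le\mu\le nh\,\tr(\M)\le\eta_nM_d$. Hence $h\mu\le\beta$, and $\beta\mu\le\eta_n^3M_d^2/n\to0$. Also $h\lesssim\beta$, because $\mu\gtrsim1$. Since $1/\rho\ge1-h\lambda_1$ and $\eta_nh\to0$,
\[
q^{2n}\le e^{-2\eta_n\gamma/\rho}\lesssim e^{-2\eta_n\gamma}\le(nd)^{-2},\qquad\text{so}\qquad dq^{2n}\lesssim h^2\lesssim h\beta .
\]

Finally, Eqs~\ref{eq:fourth} and~\ref{eq:rank} give $\lambda_1\mu\lesssim M_df$. By Cauchy--Schwarz, (A4) and (A2),
\[
\Big(\sum_j\E\|U_j\|^4\Big)^2\le\mu\,nh^3\,\E\|\xi_1\|^6\lesssim\mu\,n^2h^3(\lambda_1f)^3\lesssim\frac{\eta_n^3M_d}{n}f^4=o(f^4).\qedhere
\]
\end{proof}

\begin{lemma}[Predictable weights]\label{lem:weights}
If each $c_j$ is $\mathcal F_{j-1}$-measurable and $|c_j|\le b$ for a deterministic $b$, then
\[
\E\Big(S_n^T\sum_jc_jU_j-\sum_jc_j\E\|U_j\|^2\Big)^2\lesssim b^2f^2 .
\]
\end{lemma}

\begin{proof}
The expression inside the square is a sum of three martingales:
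\[
\sum_jc_j\big(\|U_j\|^2-\E\|U_j\|^2\big)+\sum_jc_jU_j^T\sum_{k<j}U_k+\sum_jU_j^T\sum_{k<j}c_kU_k .
\]
The first has mean square at most $b^2\sum_j\E\|U_j\|^4=o(b^2f^2)$. The two inner sums have second-moment matrices bounded by $\V$ and $b^2\V$. So each of the other two martingales has mean square at most $b^2\sum_j\tr(\Var(U_j)\V)=b^2f^2$.
\end{proof}

\section{Necessity of the condition on $L_n$}\label{sec:B}

Assume Eq~\ref{eq:lsw}. Put $Q_n=f^{-1}\sum_{j\ne k}U_j^TU_k$ and $J_n=-L_n/f=\sum_jJ_{nj}$, where $J_{nj}$ is a function of $X_j$. Then $\E Q_n^2\le2$, and $\sum_j\|U_j\|^2=\mu+o_P(f)$ by Eq~\ref{eq:sizes}. Therefore
\[
(\|S_n\|^2-\mu)/f=Q_n+o_P(1),\qquad (T_n-\mu)/f=Q_n+J_n+o_P(1).
\]
By Lemma~\ref{lem:clt} and Eq~\ref{eq:lsw}, the Kolmogorov distance between the two left sides tends to zero. Hence $(Q_n,J_n)$ is tight, and in any subsequential limit $(Q,J)$ the variables $Q+J$ and $Q$ have the same law. Fatou's lemma gives $\E Q^2\le2$, so $\E J^2<\infty$ as well. It suffices to prove that $\E QJ=0$. Indeed, $\E(Q+J)^2=\E Q^2$ then forces $J=0$, and so $J_n\to0$ in probability.

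Work along the subsequence, and fix $\theta$ so small that $\psi(\theta)=\E e^{\ii\theta J}\neq0$. Put $\phi_j=\E e^{\ii\theta J_{nj}}$ and $\phi=\prod_j\phi_j$, so that $\phi\to\psi(\theta)$. The variables $\zeta_j=e^{\ii\theta J_{nj}}/\phi_j-1$ are independent and centered, and
\[
\sum_j\E|\zeta_j|^2=\sum_j(|\phi_j|^{-2}-1)\le|\phi|^{-2}-1 .
\]
With $m_j=\E\zeta_jU_j$, independence gives
\[
\E Q_ne^{\ii\theta J_n}=\frac\phi f\sum_{j\neq k}m_j^Tm_k,\qquad \sum_jm_j=\E\Big[S_n\sum_j\zeta_j\Big].
\]
By Cauchy--Schwarz and $\|\V\|\le f$, both $\|\sum_jm_j\|^2$ and $\sum_j\|m_j\|^2$ are at most $f\sum_j\E|\zeta_j|^2$. Thus $|\E Q_ne^{\ii\theta J_n}|\le2(|\phi|^{-2}-1)$. The $Q_n$ are uniformly integrable, so in the limit
\[
|\E Qe^{\ii\theta J}|\le2\big(|\psi(\theta)|^{-2}-1\big)=O(\theta^2)\qquad\text{as }\theta\to0,
\]
where the last step uses $\E J^2<\infty$. Differentiating at $\theta=0$ gives $\E QJ=0$. \qed

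\section{Proofs of Corollary~\ref{cor:suff} and Proposition~\ref{prop:counter}}\label{sec:C}

\begin{proof}[Proof of Corollary~\ref{cor:suff}]
We have $\E L_n^2\le4nh^2\mu^2\,\Var((v_1^TX_1)^2)$, so Eq~\ref{eq:kappa} implies $L_n=o_P(f)$. Put $B=\E(v_1^TX_1)^4\lesssim M_d$ and $\tau=\tr(\M)$. In case (i), the left side of Eq~\ref{eq:kappa} is $O(\beta)$, which tends to zero.

For the other cases, note that $\|\Sigma\|_F^2\le\lambda_1\E\|X_1\|^2\lesssim\lambda_1\sqrt{M_d}$ and $1/\lambda_1\le\eta_n$. Eq~\ref{eq:rank} and (A3) then give $\mu^2/f^2\lesssim\tau^2+\eta_n\sqrt{M_d}$. The second term contributes $O(\eta_n^3M_d^{3/2}/n)=o(1)$ to Eq~\ref{eq:kappa}. It remains to show that $\eta_n^2B\tau^2=o(n)$.

In case (ii), $\tau^2\le B\,\E\|X_1\|^4\lesssim BM_d$, so
\[
\eta_n^2B\tau^2\lesssim\eta_n^2B^2M_d\lesssim(\eta_n^3M_d^2)^{2/3}B^{5/3}=o(n).
\]
In case (iii), $P(\|X_1\|^2>\alpha_n)=o(1/n)$ and $\E\|X_1\|^8=o(n)$. Hence
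\[
B\vee\tau\le\E\big[(v_1^TX_1)^2\|X_1\|^2\big]\le\lambda_1\alpha_n+\big(\E\|X_1\|^8\,P(\|X_1\|^2>\alpha_n)\big)^{1/2}\lesssim\alpha_n+1,
\]
and $\eta_n^2(\alpha_n+1)^3=o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\ell=\lfloor n^{1/15}\rfloor$, $d=\ell^8+1$ and $\eta_n=4\log n$, and fix an orthonormal basis $v_1,\dots,v_d$. Take independent fair signs $\varepsilon,\varepsilon'$ and an independent index $K$, uniform on $\{2,\dots,d\}$. For $\Delta\ge0$, let
\[
X_1=\begin{cases}
\varepsilon\,\ell^{1/2}v_1+\varepsilon'\ell^2v_K&\text{with probability }1/\ell,\\
\varepsilon\,(\Delta\, n\log n)^{1/2}v_1&\text{with probability }1/(n\log n),\\
0&\text{otherwise.}
\end{cases}
\]
Array I has $\Delta=0$, and array II has $\Delta=\ell^{-4}\log n$. In both,
\begin{gather*}
\Sigma=(1+\Delta)v_1v_1^T+\ell^{-5}\Pi,\qquad \M=\ell^{-4}\Pi,\qquad \|\M\|_F=1,\qquad \E\|\xi_1\|^6=\ell^{14},\\
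M_d\le\E\|X_1\|^4\le4\ell^7+\Delta^2n\log n\lesssim\ell^7\log^3n .
\end{gather*}
Since $\gamma\to1$ and $\ell^{14}\log^9n=o(n)$, both arrays satisfy (A1)--(A4).

In both arrays $\V=\nu\ell^{-4}\Pi$, where
\[
\nu=h\,\frac{1-q^{2n}}{1-q^2}=\frac1{2\gamma}+O(h),\qquad \gamma=1+\Delta-\ell^{-5}.
\]
So $Z_n^TZ_n$ has variance $2\nu^2=O(1)$ and mean $\nu\ell^4=\ell^4/(2\gamma)+o(1)$. The means for the two arrays differ by $(\tfrac12+o(1))\log n$. By Chebyshev's inequality, the Kolmogorov distance between the two laws of $Z_n^TZ_n$ tends to $1$.

On the other hand, the two samples can be coupled so that they coincide unless the second case occurs for some observation. This has probability at most $1/\log n$. The arrays share $v_1$ and $h$, so the total variation distance between the two laws of $T_n$ tends to $0$. Eq~\ref{eq:lsw} therefore cannot hold for both arrays. This much does not rely on Theorem~\ref{thm:main}.

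Finally, array I has $\E(v_1^TX_1)^4=\ell$, so it satisfies Eq~\ref{eq:lsw} by Corollary~\ref{cor:suff}(ii). By the triangle inequality, the supremum in Eq~\ref{eq:lsw} tends to $1$ for array II.
\end{proof}

\end{document}
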